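\documentclass{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pr}{\mathrm{pr}}
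\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\tf}{[\tfrac{1}{p}]}

\begin{document}
\title[Line bundles on $B_{\dR}^+$-affine Grassmannians]{Line bundles on $B_{\dR}^+$-affine Grassmannians:\\ Picard groups and cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Picard groups of Schubert varieties in the $B_{\dR}^+$-affine Grassmannian of a split reductive group, over any base over $\Z_p$. In particular, the ample line bundle of Bhatt--Scholze on the Witt vector affine Grassmannian lifts to characteristic $0$. We then solve the Borel--Weil--Bott problem in characteristic $0$: every non-trivial line bundle on a component of the Grassmannian has vanishing cohomology in all degrees, and a non-minuscule Schubert variety of a simple group has no non-constant map to projective space. The main tool is a fibrewise criterion for descent of vector bundles along maps of $v$-sheaves.
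\end{abstract}
\maketitle

\section{Introduction}
This article is about line bundles on affine Grassmannians in $p$-adic geometry.

Let $G$ be a split reductive group over $\Z_p$. For the introduction, we assume that its adjoint group is simple. Scholze--Weinstein \cite[\S\S19--20]{SW} attach to $G$ a $v$-sheaf
\[\Gr=LG/L^+G\to \Spd\Z_p,\]
which is the union of Schubert varieties $\Gr_{\leq\mu}$ indexed by the dominant cocharacters $\mu$. Its generic fibre is the $B_{\dR}^+$-affine Grassmannian, and its special fibre is the Witt vector affine Grassmannian of Zhu \cite{Zhu}.

The classical affine Grassmannian over $\C$ is governed by one line bundle. This generates the Picard group of each component and embeds the Schubert varieties into projective space. Its sections are dual to a level one representation of an affine Kac--Moody group \cite{Kumar}\cite{Mathieu}. Bhatt--Scholze \cite{BS} have constructed an ample line bundle on the special fibre of $\Gr$, which leads to the following problem. Here, and throughout, line bundles are invertible $\O$-modules for the $v$-topology.

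\begin{Question}\label{q:main}
\leavevmode
\begin{enumerate}
\item Does the line bundle of Bhatt--Scholze extend over $\Spd\Z_p$? What is the Picard group of a Schubert variety in the $B_{\dR}^+$-affine Grassmannian?
\item What are the sections and the cohomology of these line bundles in characteristic $0$? Do they give projective embeddings, or representations of non-zero level?
\end{enumerate}
\end{Question}

\begin{Remark}\label{r:known}
We are aware of the following earlier results in this direction.
\begin{enumerate}
\item In equal characteristic, Faltings \cite{Faltings} computes Picard groups of affine flag varieties by descending line bundles from Demazure resolutions. We follow his strategy in \S\ref{s:Pic}. The descent step there rests on coherent cohomology and on the normality of Schubert varieties, so it needs a replacement in our setting.
\item On the special fibre, Bhatt--Scholze prove a descent criterion for vector bundles on perfect schemes \cite[\S6]{BS}. Picard groups of Witt vector flag varieties and of their Schubert varieties were computed by He--Zhou \cite[\S3]{HZ} and by Ansch\"utz--Gleason--Louren\c{c}o--Richarz \cite[\S3]{AGLR}.
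\item On the generic fibre, $\Gr_{\leq\mu}$ is a classical flag variety if $\mu$ is minuscule \cite[\S3.4]{CS}. Its line bundles are then known by Heuer's work on rigid spaces \cite{Heuer-v}. For other $\mu$ one only has a diamond, and to our knowledge both parts of Question~\ref{q:main} have been open.
\end{enumerate}
\end{Remark}

\subsection{Picard groups}
For a $v$-sheaf $S$ over $\Spd\Z_p$, let $\cD(S)$ be the group of locally constant functions $|S|\to\Z\tf$ whose values at points of characteristic $0$ are integers. The Grassmannian contains a distinguished family of projective lines, and restriction to these defines the degree of a line bundle. Our answer to the first part of the question is:

\begin{Theorem}\label{t:Pic-intro}
Let $S$ be a small $v$-sheaf over $\Spd\Z_p$. Let $X$ be a connected component of $\Gr$, or $X=\Gr_{\leq\mu}$ for non-central $\mu$. Then there is a split exact sequence
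\[0\to \Pic(S)\to \Pic(X_S)\xrightarrow{\deg}\cD(S)\to 0.\]
\end{Theorem}

Thus there is a line bundle $\cL$ of degree $1$ on $\Gr$, and it generates the Picard group of $X$ over any geometric point of characteristic $0$. For $G=\GL_n$, it extends the line bundle of Bhatt--Scholze (Corollary~\ref{c:BS}). We also compute the Picard groups of all Iwahori Schubert varieties (Theorem~\ref{t:Pic-Fl}).

\subsection{Sections on Schubert varieties}
We now work over a complete algebraically closed extension $C$ of $\Q_p$. The open cell $\Gr_\mu\subseteq\Gr_{\leq\mu}$ maps to a classical flag variety $G/P_\mu$. It turns out that all sections come from there.

\begin{Theorem}\label{t:sections-intro}
The restriction of $\cL$ to $\Gr_{\mu,C}$ is the pullback of a line bundle $\cL_\mu$ on $(G/P_\mu)_C$. For $m\geq 1$, this induces an isomorphism
\[H^0(\Gr_{\leq\mu,C},\cL^m)\cong H^0((G/P_\mu)_C,\cL_\mu^m)\neq 0.\]
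All of these sections vanish on the complement of $\Gr_{\mu,C}$.
\end{Theorem}

In particular, the projectivity theorem of \cite{BS} has no analogue on the generic fibre:

\begin{Corollary}\label{c:no-maps}
If $\mu$ is neither central nor minuscule, then every morphism $\Gr_{\leq\mu,C}\to\P^N_C$ over $C$ is constant.
\end{Corollary}

\subsection{Cohomology of the Grassmannian}
Theorem~\ref{t:sections-intro} shows that $\cL$ has no non-zero section on $\Gr_C$. One might still hope to find representations in higher degree, since already $\O(2)$ on $\P^1_C$ has non-zero $H^1$ for the $v$-topology. We show that there are none:

\begin{Theorem}\label{t:vanishing-intro}
We have $H^i(\Gr_C,\cL^m)=0$ for all $i\geq 0$ and all $m\neq 0$.
\end{Theorem}

\subsection{Descent of vector bundles}
The replacement mentioned in Remark~\ref{r:known}.1 is Theorem~\ref{t:descent}. It says that vector bundles which are trivial on the fibres descend along any qcqs map of $v$-sheaves whose geometric fibres have the $\O^+/\varpi$-cohomology of a point in degrees $\leq 1$. Its proof adapts a method of Heuer \cite[\S2.3]{Heuer-covers} for line bundles on perfectoid limits: modulo principal units, a trivialisation spreads out from a limit, and the remaining error is removed by an iteration using almost vanishing.

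Theorems~\ref{t:sections-intro} and \ref{t:vanishing-intro} have one further input, which is special to characteristic $0$: every function on $B_{\dR}^+/\xi^n$ factors through Fontaine's map $\theta$ (Lemma~\ref{l:functions}).

\section{Descent of vector bundles}
\subsection{Recollections on $v$-sheaves}\label{s:recollections}
We use the language of \cite{Diamonds}. All $v$-sheaves are small and live over $\Spd\Z_p$. We regard them as sheaves on perfectoid spaces of any characteristic, so that they carry sheaves $\O$ and $\O^+$. Cohomology and vector bundles refer to the $v$-topology. A scheme such as $\P^1$ or $\PGL_2$ stands for the sheaf sending $\Spa(R,R^+)$ to its $R$-points. A geometric point is a map from $\Spa(C):=\Spa(C,\O_C)$, where $C$ is an algebraically closed perfectoid field. A section of a vector bundle is zero if it vanishes at all geometric points.

Let $X=\Spa(R,R^+)$ be affinoid perfectoid with pseudo-uniformiser $\varpi$, and let $Y\to X$ be qcqs. Then $Y$ has a $v$-hypercover $T_\bullet$ by affinoid perfectoid spaces, and we can arrange that a given vector bundle is trivial on $T_0$. Since $\O^+$ is almost acyclic on each $T_i$ \cite[Proposition~8.8]{Diamonds}, the complexes $\O^+(T_\bullet)$ and $\O^+(T_\bullet)/\varpi^n$ almost compute the cohomology of $\O^+$ and $\O^+/\varpi^n$ on $Y$.

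Every $v$-sheaf is covered by strictly totally disconnected spaces \cite[\S7]{Diamonds}. Assume that $X$ is such a space. Then each connected component $x$ of $X$ is of the form $\Spa(C,C^+)$ with $C$ algebraically closed, and $x$ is the limit of its open and closed neighbourhoods $U$. We denote base change by subscripts. For affinoid perfectoid $T\to X$, the description of cofiltered limits in \cite[\S6]{Diamonds} gives
\begin{equation}\label{eq:limit}
\textstyle\varinjlim_{U}\O^+(T_U)/\varpi^n=\O^+(T_x)/\varpi^n.
\end{equation}
We will use this together with three elementary observations.
\begin{enumerate}
\item[(a)] By \eqref{eq:limit}, the image of $\varinjlim\O(T_U)$ is dense in $\O(T_x)$. Moreover, a function on $T_U$ whose restriction lies in $\O^+(T_x)$ lies in $\O^+(T_U)$ after shrinking $U$.
\item[(b)] Base change along $\Spa(C)\to x$ does not change $\O(T_x)$, and changes $\O^+(T_x)$ by an almost isomorphism. Hence $Y_x$ and the geometric fibre $Y_{\Spa(C)}$ have almost the same $\O^+/\varpi^n$-cohomology. A vector bundle on $Y$ is trivial on the former if it is trivial on the latter.
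\item[(c)] An element of $R^+$ kills an $R^+$-module $M$ if it kills $\varinjlim_U M\otimes_{R^+}\O^+(U)$ for every $x$. Indeed, any open cover of $X$ is refined by a finite disjoint one.
\end{enumerate}

\subsection{The fibrewise criterion}
\begin{Definition}
A qcqs $v$-sheaf $F$ over a geometric point $\Spa(C)$ is \emph{$1$-acyclic} if, for every pseudo-uniformiser $\varpi\in C$, the map $\O_C/\varpi\to H^0(F,\O^+/\varpi)$ is an almost isomorphism and $H^1(F,\O^+/\varpi)$ is almost zero.
\end{Definition}

\begin{Theorem}\label{t:descent}
Let $f:Y\to X$ be a qcqs map of $v$-sheaves with $1$-acyclic geometric fibres.
\begin{enumerate}
\item We have $f_\ast\O=\O$.
\item Let $X$ be strictly totally disconnected. If a vector bundle $E$ on $Y$ is trivial on the geometric fibre over a component $x$, then it is trivial on $Y_U$ for some neighbourhood $U$ of $x$.
\item The functor $f^\ast$ identifies vector bundles on $X$ with vector bundles on $Y$ that are trivial on all geometric fibres.
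\end{enumerate}
\end{Theorem}
\begin{proof}
Part 3 follows from parts 1 and 2, which show that for such a bundle $E$, the sheaf $f_\ast E$ is locally free and $f^\ast f_\ast E=E$. We may therefore assume that $X=\Spa(R,R^+)$ is strictly totally disconnected. Choose $T_\bullet$ as above, with $E$ trivial on $T_0$, and consider the complex
\[K=\big[R^+/\varpi^2\to \O^+(T_0)/\varpi^2\xrightarrow{\partial}\O^+(T_1)/\varpi^2\xrightarrow{\partial}\cdots\big],\]
which starts in degree $-1$. By \eqref{eq:limit}, (b) and (c), the assumption on the fibres implies that $H^0(K)$ and $H^1(K)$ are killed by $\varpi$.

For part 1, the map $R\to\O(Y)$ is injective since all geometric fibres are non-empty. Let $h\in\O^+(Y)$. As $\varpi$ kills $H^0(K)$, we can write $h=\varpi^{-1}r_0+\varpi h_1$ with $r_0\in R^+$ and $h_1\in\O^+(Y)$. Repeating this, we get $h=\sum_j\varpi^{j-1}r_j\in R$. Since $\O(Y)=\O^+(Y)[1/\varpi]$, part 1 follows.

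For part 2, describe $E$ by a cocycle $g\in\GL_r(\O(T_1))$. A change of basis $h$ on $T_0$ replaces $g$ by $(d_1^\ast h)^{-1}g\,(d_0^\ast h)$. By (b), some $h\in\GL_r(\O(T_{0,x}))$ transforms $g$ into $1$ on $T_{1,x}$. Using (a), approximate $h$ and $h^{-1}$ by matrices $h'$ and $h''$ over some $T_{0,U}$. If the approximation is close enough and $U$ is small enough, then $h'h''\equiv 1\bmod\varpi$, so $h'$ is invertible, and $h'$ transforms $g$ into a cocycle which is $\equiv 1\bmod\varpi^3$ on $T_{1,U}$. We replace $X$ by $U$.

Suppose now that $g=1+\varpi^sa$ with $s\geq 3$ and $a\in M_r(\O^+(T_1))$. The cocycle condition gives $\partial a\equiv0\bmod\varpi^s$. As $\varpi$ kills $H^1(K)$, there is $b\in M_r(\O^+(T_0))$ with $\varpi a\equiv\partial b\bmod \varpi^2$. The change of basis $1-\varpi^{s-1}b$ turns $g$ into
\[g'\equiv 1+\varpi^{s-1}(\varpi a-\partial b)\mod \varpi^{2s-2}.\]
Since $2s-2\geq s+1$, we have $g'\equiv 1\bmod\varpi^{s+1}$. We repeat this for all $s$. The product of the changes of basis converges in $\GL_r(\O^+(T_0))$ and trivialises $E$.
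\end{proof}

\subsection{Line bundles on $\P^1$-bundles}
\begin{Lemma}\label{l:P1}
For any geometric point $\Spa(C)$, the sheaf $\P^1_C$ is $1$-acyclic. Its Picard group is $\Z$ in characteristic $0$ and $\Z\tf$ in characteristic $p$, with $\O(1)$ corresponding to $1$.
\end{Lemma}
\begin{proof}
In characteristic $0$, the Primitive Comparison Theorem \cite[Theorem~5.1]{Scholze-Hodge} shows that $R\Gamma(\P^1_C,\O^+)$ is almost isomorphic to $\O_C\oplus\O_C[-2]$. In characteristic $p$, the \v{C}ech complex of the two standard perfectoid discs shows that it is almost $\O_C$. This gives $1$-acyclicity.

In characteristic $0$, all $v$-line bundles on $\P^1_C$ are analytic by \cite[Theorem~1.3]{Heuer-v}, because $H^0(\P^1,\Omega^1)=0$. In characteristic $p$, the sheaf is the perfectoid projective line. Its $v$-line bundles are analytic \cite[Theorem~3.5.8]{KL}, and its Picard group is $\Z\tf$ by \cite{DH}, see also \cite[Corollary~3.2]{Heuer-covers}.
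\end{proof}

By a $\P^1$-bundle we mean the twist $q:Y\to X$ of $\P^1$ by a $\PGL_2$-torsor. A line bundle $L$ on $Y$ has a fibrewise degree $\deg L:|X|\to\Z\tf$. If $\sigma$ is a section of $q$, then $(Y,\sigma)$ is a twist of $(\P^1,\infty)$ by a torsor under the Borel subgroup of $\PGL_2$. The line bundle $\O(\infty)$ with its canonical section thus gives a line bundle $\O(\sigma)$ of degree $1$, with a section $1_\sigma$ that vanishes exactly along $\sigma$.

\begin{Proposition}\label{p:P1-bundle}
Let $q:Y\to X$ be a $\P^1$-bundle with a section $\sigma$. Then $q_\ast\O=\O$ and
\[(\sigma^\ast,\deg):\Pic(Y)\xrightarrow{\sim}\Pic(X)\times\cD(X).\]
\end{Proposition}
\begin{proof}
Theorem~\ref{t:descent} applies to $q$ by Lemma~\ref{l:P1}. To see that $\deg L$ is locally constant, we may assume that $X$ is strictly totally disconnected, as $v$-covers induce quotient maps of topological spaces \cite[\S12]{Diamonds}. If the degree at a component is $a/p^n$, then $L^{p^n}\otimes\O(-a\sigma)$ is trivial over a neighbourhood by Theorem~\ref{t:descent}.2. So the map is well-defined. It is injective by Theorem~\ref{t:descent}.3.

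For surjectivity, it suffices to realise a constant degree $d$. If $d\in\Z$, take $\O(d\sigma)$. If not, then $p=0$ on $X$. In this case $\O^\times$ is uniquely $p$-divisible, so $\O(d\sigma)$ is still defined.
\end{proof}

\section{Picard groups of Schubert varieties}\label{s:Pic}
\subsection{Recollections on affine flag varieties}\label{s:flag}
Let $G$ be any split reductive group over $\Z_p$, with split maximal torus and Borel subgroup $T\subseteq B$. For $\Spa(R,R^+)$ affinoid perfectoid, we write $\B^+(R):=B_{\dR}^+(R)$; this is $W(R)$ in characteristic $p$. Until \S\ref{s:proof-Pic} we work over $\Spd\O_{\C_p}$, and we fix a generator $\xi$ of the kernel of $\theta:\B^+\to\O$. Set
\[LG=G(\B^+[1/\xi]),\qquad L^+G=G(\B^+),\qquad I=\theta^{-1}(B)\subseteq L^+G,\qquad \Fl=LG/I.\]
We denote the base points of $\Fl$ and $\Gr$ by $e$. Let $W\subseteq W_a\subseteq\widetilde W=\Omega\ltimes W_a$ be the finite, affine and extended affine Weyl groups. We use the following facts, for which see \cite[\S\S VI.2, VI.5]{FS}.

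Over any geometric point, the Bruhat decomposition holds with its usual multiplication rules. For $w\in\widetilde W$, the points lying in the cells $X_u^\circ$ with $u\leq w$ define a closed subsheaf $X_w\subseteq\Fl$. It is proper over the base, and $X_w^\circ$ is open and dense in it. For $\omega\in\Omega$, the variety $X_{\omega w}$ is a translate of $X_w$. The projection $\pi:\Fl\to\Gr$ is $v$-locally a product with $G/B=X_{w_0}$, where $w_0\in W$ is the longest element. The sheaf $\Gr$ is the union of its Schubert varieties, and $L^+G$ acts on each of them through some $G(\B^+/\xi^N)$.

For every simple reflection $s\in W_a$, there is a parahoric subgroup $P_s\supseteq I$ with $P_s/I=X_s\cong\P^1$. It acts on $X_s$ through $\PGL_2$, and the copy of $\SL_2(\B^+)$ attached to the affine root $\alpha_s$ acts through $\theta$ in the standard way. Over a geometric point, we call the translates of $X_s$ the \emph{$s$-lines}. They are the fibres of $\Fl\to LG/P_s$. For each $s$-line there is $u<us$ such that one point of the line lies in $X_u^\circ$ and all others lie in $X_{us}^\circ$.

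For $w\in W_a$, let
\[Y_{w,s}:=X_w\times_{LG/P_s}\Fl.\]
The first projection $q:Y_{w,s}\to X_w$ is a $\P^1$-bundle, and the diagonal is a section $\sigma$. We denote the second projection by $r$.

\begin{Lemma}\label{l:fibres}
If $w<ws$, then $r$ maps to $X_{ws}$, and each geometric fibre of $r:Y_{w,s}\to X_{ws}$ is a point or an $s$-line contained in $X_w$. In particular, Theorem~\ref{t:descent} applies to $r$, and $\O(X_{w,S})=\O(S)$ for all $w$ and $S$.
\end{Lemma}
\begin{proof}
Let $\ell$ be the $s$-line through a geometric point $y$, with associated pair $u<us$. The fibre over $y$ is the closed subsheaf $\ell\cap X_w$. By the lifting property of the Bruhat order, $y\in X_{ws}$ if and only if $u\leq w$. In this case, the fibre is $\ell$ if $us\leq w$, and is a point otherwise. The last statement follows by induction from $r_\ast\O=\O$ and $q_\ast\O=\O$.
\end{proof}

\subsection{Iwahori Schubert varieties}
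For a line bundle $L$ on $X_{w,S}$ and a simple reflection $s\leq w$, let $\deg_sL\in\cD(S)$ be its degree on $X_{s,S}$.

\begin{Lemma}\label{l:degree}
Let $S=\Spa(C)$ be a geometric point and $w\in W_a$. If $X_{w,S}$ contains an $s$-line $\ell$, then $s\leq w$, and every line bundle $L$ on $X_{w,S}$ has degree $\deg_sL$ on $\ell$.
\end{Lemma}
\begin{proof}
Let $u<us$ be the pair associated to $\ell$. Then $s\leq us\leq w$. Both $\ell$ and $X_s$ are fibres of $q:Y_{u,s}\to X_u$. The degree of $r^\ast L$ on these fibres is locally constant by Proposition~\ref{p:P1-bundle}, and $X_{u,S}$ is connected because $\O(X_{u,S})=C$.
\end{proof}

\begin{Theorem}\label{t:Pic-Fl}
For any $w\in W_a$ and any $v$-sheaf $S$ over $\Spd\O_{\C_p}$, we have an isomorphism
\[(e^\ast,(\deg_s)_s):\Pic(X_{w,S})\xrightarrow{\sim}\Pic(S)\times\prod_{s\leq w}\cD(S).\]
\end{Theorem}
\begin{proof}
We omit $S$ from the notation and argue by induction on the length. The case $w=1$ is trivial. Assume the statement for $w$, and let $w<ws$. Note that $r\circ\sigma$ is the inclusion $X_w\subseteq X_{ws}$.

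Let $L\in\Pic(X_{ws})$ be in the kernel. Then $\sigma^\ast r^\ast L$ is trivial by induction, and $r^\ast L$ has degree $0$ on the fibres of $q$ by Lemma~\ref{l:degree}. So $r^\ast L$ is trivial by Proposition~\ref{p:P1-bundle}, and $L$ is trivial by Theorem~\ref{t:descent}.

For surjectivity, it suffices to realise a given family of degrees $(d_t)_{t\leq ws}$. Choose $L'$ on $X_w$ with degrees $(d_t)_{t\leq w}$. By Proposition~\ref{p:P1-bundle}, there is $M$ on $Y_{w,s}$ with $\sigma^\ast M\cong L'$ and with degree $d_s$ on the fibres of $q$. We claim that $M$ is trivial on the geometric fibres of $r$.

By Lemma~\ref{l:fibres}, we only need to consider a fibre $\ell\times\{y\}$, where $\ell\subseteq X_w$ is an $s$-line containing $y$. It lies in $q^{-1}(\ell)=\ell\times\ell$. By Lemma~\ref{l:degree}, the degree of $L'$ on $\ell$ is $d_s$. Hence $M|_{\ell\times\ell}$ and $\pr_2^\ast(L'|_\ell)$ have the same degree on the fibres of $\pr_1$, and they have the same restriction to the diagonal. They are isomorphic by Proposition~\ref{p:P1-bundle}, which proves the claim.

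By Theorem~\ref{t:descent}, we have $M=r^\ast L$ for a line bundle $L$ on $X_{ws}$. It restricts to $L'$ on $X_w$, and it has degree $d_s$ on $X_s=r(q^{-1}(e))$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:Pic-intro}}\label{s:proof-Pic}
From now on, the adjoint group of $G$ is simple. Then exactly one simple reflection $s_0$ lies outside $W$. We call the images of $s_0$-lines in $\Gr$ simply \emph{lines}.

\begin{proof}[Proof of Theorem~\ref{t:Pic-intro}]
Assume first that $S$ lives over $\Spd\O_{\C_p}$. We have $\pi^{-1}(\Gr_{\leq\mu})=X_{\omega w}$, where $\omega\in\Omega$ and $w\in W_a$ is maximal in $wW$. Since $\mu$ is non-central, $w\notin W$, so all simple reflections are $\leq w$.

Apply Theorem~\ref{t:Pic-Fl} to $X_{w_0}$, locally on $\Gr_{\leq\mu,S}$. Together with $\pi_\ast\O=\O$, it shows that $\pi^\ast$ identifies line bundles on $\Gr_{\leq\mu,S}$ with line bundles on $X_{\omega w,S}$ that have degree $0$ on all $s$-lines for $s\in W$. Translation preserves $s$-lines. Hence Theorem~\ref{t:Pic-Fl} and Lemma~\ref{l:degree} give the exact sequence for $\Gr_{\leq\mu}$, where $\deg$ is the degree on any line. It is split by any section of $\Gr_{\leq\mu}$.

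We use the section $\xi^\nu$, where $\nu$ is the minimal dominant cocharacter in the component of $\mu$. Line bundles with a trivialisation along $\xi^\nu$ have no non-trivial automorphisms by Lemma~\ref{l:fibres}. They therefore glue as $\mu$ grows, which gives the result for the component. For the same reason, their isomorphism classes form a $v$-sheaf in $S$. Neither the section $\xi^\nu$ nor the degree on lines depends on the choice of $\xi$. So the result descends along the $v$-cover $\Spd\O_{\C_p}\to\Spd\Z_p$.
\end{proof}

We let $\cL$ be the line bundle of degree $1$ on $\Gr$ which is trivial along these sections.

\begin{Corollary}\label{c:BS}
For $G=\GL_n$, the restriction of $\cL$ to $\Spd\F_p$ is the line bundle induced by the ample determinant line bundle of \cite{BS}.
\end{Corollary}
\begin{proof}
A line parametrises the lattices $\Lambda$ with $\Lambda_0\subsetneq\Lambda\subsetneq\Lambda_1$, where $\Lambda_1/\Lambda_0$ is killed by $\xi$ and has rank $2$. On it, the determinant bundle is the tautological quotient $\Lambda_1/\Lambda$, up to a constant factor. So it has degree $1$. It is also trivial at the $\F_p$-points $\xi^\nu$.
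\end{proof}

\section{Sections on Schubert varieties}
For the rest of the article, we work over a complete algebraically closed extension $C$ of $\C_p$, which we omit from the notation. We will use that morphisms of $v$-sheaves between smooth rigid spaces over $C$ are analytic \cite[Proposition~10.2.3]{SW}.

\subsection{Functions on $B_{\dR}^+/\xi^n$}
Write $\B_n:=\B^+/\xi^n$. For additive functions, the next lemma is familiar from the theory of Banach--Colmez spaces \cite{LB}.

\begin{Lemma}\label{l:functions}
For all $n,d\geq 1$, the map $\theta:\B_n^d\to\A^d$ induces $\O(\B_n^d)=\O(\A^d)$. In particular, $\O(\B_n^d)^\times=C^\times$.
\end{Lemma}
\begin{proof}
As $\theta$ is surjective, it suffices to show that every function $f$ is constant on its geometric fibres. Since we may enlarge $C$, we only need to consider $C$-points, and we may treat one variable at a time. So let $d=1$.

Let first $n=2$. After a translation, it suffices to consider the fibre over $1$. Let $\epsilon\in C^\flat$ be a compatible system of primitive $p$-power roots of unity, and let $t=\log[\epsilon]$. Then $t$ generates $\ker\theta$, and $[\epsilon]=1+t$ in $\B_2$. For a perfectoid $C$-algebra $R$ and $y\in R$, consider the point $[Z^\flat](1+ty)$ of $\B_2$ over $R\langle Z^{\pm1/p^\infty}\rangle$, and expand
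\[f\big([Z^\flat](1+ty)\big)=\sum_{i\in\Z[1/p]}F_i(y)Z^i.\]
Each $F_i$ is functorial in $(R,y)$, hence is an entire function on $\A^1$. Put $\zeta^i:=(\epsilon^i)^\sharp$. The automorphism $Z^i\mapsto\zeta^iZ^i$ multiplies $[Z^\flat]$ by $1+t$, so it has the same effect on our point as $y\mapsto y+1$. It follows that
\[F_i(y+1)=\zeta^iF_i(y).\]
Thus $F_i-F_i(0)$ vanishes on $p^k\Z$ for some $k$, so $F_i$ is constant. Specialising all $Z^i$ to $1$ gives $f(1+ty)=f(1)$.

For $n>2$, apply this to the cosets of $\xi^{n-2}\B_n\cong\B_2$. This shows that $f$ factors through $\B_{n-1}$, and we conclude by induction. Finally, an entire function without zeros is constant.
\end{proof}

\subsection{A canonical section}
Let $Q^\vee$ be the affine coroot lattice, which is free on the simple coroots $\alpha_s^\vee$. The group $W_a$ acts on it by $s(\alpha_t^\vee)=\alpha_t^\vee-\langle\alpha_s,\alpha_t^\vee\rangle\alpha_s^\vee$. For $\lambda:Q^\vee\to\Z$, let $L_\lambda$ be the line bundle on the $X_w$ with $\deg_sL_\lambda=\lambda(\alpha_s^\vee)$. The following is the usual argument for the Chevalley formula.

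\begin{Lemma}\label{l:Chevalley}
Let $w=t_1\cdots t_n\in W_a$ be a reduced expression. Assume that
\[c_j:=\lambda(t_n\cdots t_{j+1}\alpha_{t_j}^\vee)>0\quad\text{for }j=1,\dots,n.\]
Then $L_\lambda$ has a section on $X_w$ whose non-vanishing locus is $X_w^\circ$.
\end{Lemma}
\begin{proof}
The case $n=0$ is trivial. Otherwise write $w=w's$ with $s=t_n$. The group $I$ acts on the tangent space of $X_s$ at $e$ through $I\to T$ and the negative of the finite root underlying $\alpha_s$. The bundle $\sigma^\ast\O(\sigma)$ on $X_{w'}$ is associated to this character, so its degree on $X_t$ is $\langle\alpha_s,\alpha_t^\vee\rangle$. By Proposition~\ref{p:P1-bundle} and Theorem~\ref{t:Pic-Fl}, we thus have on $Y_{w',s}$
\begin{equation}\label{eq:Chevalley}
r^\ast L_\lambda\cong\O(c_n\sigma)\otimes q^\ast L_{s\lambda}.
\end{equation}
The numbers attached to $(w',s\lambda)$ are $c_1,\dots,c_{n-1}$. By induction, we get a section $f'$ of $L_{s\lambda}$. The non-vanishing locus of $1_\sigma^{c_n}\otimes q^\ast f'$ is $q^{-1}(X_{w'}^\circ)\setminus\sigma=r^{-1}(X_w^\circ)$. This section descends to $X_w$ because $r_\ast\O=\O$.
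\end{proof}

Let $P_\mu\subseteq G$ be the parabolic subgroup whose roots are the $\alpha$ with $\langle\alpha,\mu\rangle\leq0$, and let $N_\mu$ be the product of the other root groups. We have the Bia{\l}ynicki-Birula map \cite[\S3.4]{CS}
\[\beta:\Gr_\mu\to G/P_\mu,\qquad g\xi^\mu\mapsto\theta(g)P_\mu.\]
Let $V\cong N_\mu$ be the big cell of $G/P_\mu$. Since $P_\mu(\B^+)$ fixes $\xi^\mu$, we have
\[U:=\beta^{-1}(V)=N_\mu(\B^+)\xi^\mu=I\xi^\mu.\]

\begin{Corollary}\label{c:section}
There is $f\in H^0(\Gr_{\leq\mu},\cL)$ whose non-vanishing locus is $U$.
\end{Corollary}
\begin{proof}
Write $\pi^{-1}(\Gr_{\leq\mu})=X_{\omega ww_0}$, with $w\in W_a$ minimal in $wW$. Then $X_{\omega w}\to\Gr_{\leq\mu}$ is surjective, and the preimage of the open $I$-orbit $U$ is $X_{\omega w}^\circ$. After translation, $\pi^\ast\cL$ is $L_\lambda$, where $\lambda$ is the coefficient of $\alpha_{s_0}^\vee$.

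If $s\in W$ and $u<us$, then $r^\ast L_\lambda\cong q^\ast L_\lambda$ on $Y_{u,s}$ by Proposition~\ref{p:P1-bundle}. So restriction from $X_{us}$ to $X_u$ is bijective on sections of $L_\lambda$. Together with $\pi_\ast\O=\O$, this gives $H^0(\Gr_{\leq\mu},\cL)=H^0(X_w,L_\lambda)$.

The coroots in Lemma~\ref{l:Chevalley} are the positive coroots that $w$ makes negative. By minimality of $w$, none of them belongs to the finite root system, so $\lambda$ is positive on each. Hence the lemma applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sections-intro}}
\begin{proof}[Proof of Theorem~\ref{t:sections-intro}]
For large $n$, we have surjections $N_\mu(\B_n)\to U\to V$, whose composition is $\theta:\B_n^d\to\A^d$. By Lemma~\ref{l:functions}, it follows that $\O(U)=\O(V)$.

Let $G^{\mathrm{sc}}$ be the simply connected cover of the derived group, and let $\Gamma=G^{\mathrm{sc}}(\Z_p)$. For $g\in\Gamma$, we have $g^\ast\cL\cong\cL$ by Theorem~\ref{t:Pic-intro}. Translating $f$, we obtain a section $f_g$ that trivialises $\cL$ on $gU$. The $gV$ cover $G/P_\mu$, and the transition functions $f_h/f_g$ lie in $\O(gU)=\O(gV)$. They define an analytic, hence algebraic, line bundle $\cL_\mu$ with $\beta^\ast\cL_\mu=\cL|_{\Gr_\mu}$. Computing sections on this cover, we get
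\[H^0(\Gr_\mu,\cL^m)=H^0(G/P_\mu,\cL_\mu^m).\]

This space contains $f^m\neq0$. By the classical Borel--Weil theorem, it is an irreducible representation of $G^{\mathrm{sc}}_C$. It is also irreducible under $\Gamma$, which is Zariski dense. An isomorphism $g^\ast\cL^m\cong\cL^m$ descends to $G/P_\mu$ by the same computation on the cover, so it induces the action of $g$ up to a scalar.

As $\Gr_\mu$ is dense, $H^0(\Gr_{\leq\mu},\cL^m)$ injects into this representation. The sections vanishing outside $\Gr_\mu$ form a $\Gamma$-stable subspace, which contains $f^m$ because $m\geq1$. This subspace is therefore the whole representation, which proves both remaining statements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:no-maps}]
The pullback of $\O(1)$ is globally generated, and it equals $\cL^m$ for some $m\in\Z$ by Theorem~\ref{t:Pic-intro}. Restricting to a line shows $m\geq0$. The complement of $\Gr_\mu$ is non-empty, so Theorem~\ref{t:sections-intro} excludes $m\geq1$. Hence $m=0$, and the morphism is constant since $\O(\Gr_{\leq\mu})=C$.
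\end{proof}

\section{Cohomology of the Grassmannian}
All components of $\Gr$ are translates of the neutral component $\Gr^0$, and translation preserves degrees. So it suffices to prove Theorem~\ref{t:vanishing-intro} for $\Gr^0$.

\subsection{Preparation: finiteness}
We say that a line bundle has \emph{finite cohomology} if each of its cohomology groups is finite-dimensional over $C$.

\begin{Lemma}\label{l:base-change}
Let $L$ be a line bundle with finite cohomology on a qcqs $v$-sheaf $Y$ over $C$. Then $H^i(Y\times S,L)=H^i(Y,L)\otimes_C\O(S)$ for every affinoid perfectoid $S$ over $C$.
\end{Lemma}
\begin{proof}
For $T_\bullet$ as in \S\ref{s:recollections}, the complex of Banach spaces $K=L(T_\bullet)$ computes $R\Gamma(Y,L)$, and $K\widehat\otimes_C\O(S)$ computes $R\Gamma(Y\times S,L)$. Since $K$ has finite-dimensional cohomology, its differentials are strict by the open mapping theorem. The completed tensor product with a Banach space preserves strict exact sequences.
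\end{proof}

\begin{Lemma}\label{l:excision}
Let $g:Y\to X$ be a map of qcqs $v$-sheaves over $C$, and let $Z\subseteq X$ be a closed subsheaf. Assume that $g$ is an isomorphism over each geometric point outside $Z$. Then for any line bundle $L$ on $X$, there is an exact triangle
\[R\Gamma(X,L)\to R\Gamma(Y,L)\oplus R\Gamma(Z,L)\to R\Gamma(g^{-1}Z,L).\]
\end{Lemma}
\begin{proof}
By $v$-descent, we may assume that $X$ is strictly totally disconnected and $L=\O$. For each of the four spaces, $R\Gamma(-,\O)=R\Gamma(-,\O^+)\tf$, and $R\Gamma(-,\O^+)$ is almost computed by a $p$-complete torsionfree complex. It therefore suffices to prove the almost version of the statement for $\O^+/p$. By \eqref{eq:limit}, (b) and (c), we can check this over geometric points of $X$. There we have $Z=X$, or else $Z=\emptyset$ and $Y=X$.
\end{proof}

In particular, there is a Mayer--Vietoris sequence for a union of two closed subsheaves.

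\begin{Proposition}\label{p:finite}
Every line bundle on a Schubert variety in $\Gr^0$ has finite cohomology.
\end{Proposition}
\begin{proof}
For a word $(t_1,\dots,t_n)$ of simple reflections, let $D$ be the Demazure variety of chains $e=x_0,x_1,\dots,x_n$ in $\Fl$ such that $x_{j-1}$ and $x_j$ have the same image in $LG/P_{t_j}$. We first show by induction on $n$ that any line bundle $L$ on $D$ has finite cohomology.

Forgetting $x_n$ gives a $\P^1$-bundle $q:D\to D'$ with a section $\sigma$, and $L\cong\O(d\sigma)\otimes q^\ast L'$ by Proposition~\ref{p:P1-bundle}. The spaces $H^j(\P^1,\O(d\infty))$ are finite-dimensional, because the higher direct images of $\O$ on the \'etale site of $\P^1$ are the sheaves $\Omega^k(-k)$ \cite[Proposition~3.23]{Survey}. By Lemma~\ref{l:base-change}, the sheaf $R^jq_\ast\O(d\sigma)$ is thus the vector bundle associated to an analytic representation of the Borel subgroup of $\PGL_2$. The group of $C$-points of the latter is solvable and is generated by divisible subgroups. The Zariski closure of its image is therefore solvable and connected, so the representation has a stable full flag by the Lie--Kolchin theorem. Hence each $R^jq_\ast L$ is an iterated extension of line bundles, and the Leray sequence completes the induction.

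Let $\partial D\subseteq D$ be the union of the loci $x_{j-1}=x_j$. All intersections of these loci are Demazure varieties of subwords. By Mayer--Vietoris, line bundles on $\partial D$ have finite cohomology.

Now let $X\subseteq\Gr^0$ be closed and a finite union of $I$-orbits. We argue by induction on the number of orbits. Choose a maximal one, say $\pi(X_w^\circ)$ with $w$ minimal in $wW$, and let $Z$ be its complement in $X$. A reduced word for $w$ gives a map $g:D\to X$ sending a chain to $\pi(x_n)$. By the Bruhat decomposition, $g^{-1}Z=\partial D$, and outside $Z$ the map $g$ is bijective on points over all algebraically closed $(C',C'^+)$. It is therefore an isomorphism there \cite[Lemma~12.5]{Diamonds}. We conclude by Lemma~\ref{l:excision}.
\end{proof}

\subsection{The action of root groups}
Fix $m\neq0$ and $i\geq0$, and set $M=\cL^m$. Let $X_1\subseteq X_2\subseteq\cdots$ be Schubert varieties with union $\Gr^0$, and consider the pro-vector space
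\[\mathbf H:=\{H^i(X_n,M)\}_n.\]
Let $\mathcal G$ be the group of pairs consisting of an element $g\in LG(C)$ that preserves $\Gr^0$ and an isomorphism $g^\ast M\cong M$. Every such $g$ maps each $X_n$ into some $X_{n'}$, so $\mathcal G$ acts on $\mathbf H$ by pullback. The elements lying over $g=1$ are the scalars $C^\times$.

Let $\alpha$ be a root of $G$, with root subgroup $u_\alpha$, and let $k\in\Z$. For large $n$, the variety $X_n$ contains a point $\xi^\nu$ with $\langle\alpha,\nu\rangle\leq k$, and this point is fixed by $u_\alpha(\xi^k\B^+)$. For large $N$ and $n'$, the action gives a map
\[a:A\times X_n\to X_{n'},\qquad A:=\xi^k\B^+/\xi^N\B^+\cong\B_{N-k}.\]
The line bundles $a^\ast M$ and $\pr_2^\ast M$ both have degree $m$ and are trivial on $A\times\{\xi^\nu\}$. By Theorem~\ref{t:Pic-intro} for $S=A$, they are isomorphic. By Lemmas~\ref{l:fibres} and \ref{l:functions}, all units on $A\times X_n$ are constant. So there is a unique isomorphism
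\begin{equation}\label{eq:lift}
a^\ast M\cong\pr_2^\ast M
\end{equation}
which is the identity over $0\in A$. By uniqueness, these are compatible as $k$, $n$ and $N$ vary. For each $b\in B_{\dR}(C)$, we thus get a canonical lift $\widehat u_\alpha(b)\in\mathcal G$ of $u_\alpha(b)$.

\begin{Lemma}\label{l:trivial-action}
The elements $\widehat u_\alpha(b)$ act trivially on $\mathbf H$.
\end{Lemma}
\begin{proof}
Choose $k$ such that $b\in\xi^{k+1}B_{\dR}^+(C)$, and let $c\in H^i(X_{n'},M)$. By \eqref{eq:lift}, Proposition~\ref{p:finite} and Lemma~\ref{l:base-change}, the class $a^\ast c$ defines a function on $A$ with values in the finite-dimensional space $H^i(X_n,M)$. Its value at $0$ is the restriction of $c$, and its value at $b$ is $\widehat u_\alpha(b)^\ast c$. These agree by Lemma~\ref{l:functions}, since $b\in\xi A$.
\end{proof}

\begin{Lemma}\label{l:scalar}
The subgroup generated by all $\widehat u_\alpha(b)$ contains a scalar different from $1$.
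\end{Lemma}
\begin{proof}
Let $\phi:\SL_2\to G$ be the homomorphism attached to the highest root. We have two maps $\phi,\phi':\SL_2(\B^+)\to LG$, where
\[\phi'\begin{pmatrix}a&b\\c&d\end{pmatrix}:=\phi\begin{pmatrix}a&\xi^{-1}b\\\xi c&d\end{pmatrix}.\]
Let $z=1+p$ and $h=\mathrm{diag}(z,z^{-1})$, so that $\phi(h)=\phi'(h)$. Write $h$ as a product of elementary matrices in $\SL_2(\Z_p)$. Applying $\phi$ or $\phi'$ and lifting each factor canonically, we obtain two lifts $\widehat h,\widehat h'\in\mathcal G$ of $\phi(h)$. We compare them on the fibre $M_e$.

The image of $\phi$ fixes $e$. For its two root groups, \eqref{eq:lift} restricts on $A\times\{e\}$ to a unit on $A$ with value $1$ at $0$. This unit is constant, so $\widehat h$ acts trivially on $M_e$.

The image of $\phi'$ preserves the line $\ell=\pi(X_{s_0})$, on which it acts through $\theta$ in the standard way. For its two root groups, the standard linearisation of $M|_\ell\cong\O(m)$ gives an isomorphism as in \eqref{eq:lift} on $A\times\ell$, again equal to the identity over $0$. As units on $A\times\ell$ are constant, it agrees with \eqref{eq:lift}. So $\widehat h'$ acts on $M_e$ by $z^{\pm m}$.

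It follows that $\widehat h'\,\widehat h^{-1}$ is the scalar $z^{\pm m}\neq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:vanishing-intro}}
\begin{proof}[Proof of Theorem~\ref{t:vanishing-intro}]
By Lemmas~\ref{l:trivial-action} and \ref{l:scalar}, a scalar different from $1$ acts as the identity on $\mathbf H$. Hence $\mathbf H$ is pro-zero, for every $i$. Since $\Gr^0=\varinjlim X_n$, we conclude that
\[R\Gamma(\Gr^0,M)=\textstyle R\varprojlim_nR\Gamma(X_n,M)=0.\qedhere\]
\end{proof}

\section{An example: the quadric cone}
Let $G=\SL_2$, let $\mu$ be the positive coroot, and let $s_1\in W$ be the simple reflection. The classical Schubert variety is the quadric cone in $\P^3$, on which $\O(m)$ has $(m+1)^2$ independent sections for $m\geq 0$.

In our setting, $\Gr_{\leq\mu}$ is obtained from the $\P^1$-bundle $q:Y_{s_1,s_0}\to\P^1$ by contracting the section $\sigma$ to the point $e$. Away from $\sigma$, the map $q$ is $\beta$. By \eqref{eq:Chevalley}, the pullback of $\cL$ is $\O(\sigma)\otimes q^\ast\O(2)$, exactly as for the classical cone. Thus $\cL_\mu=\O(2)$, and Theorem~\ref{t:sections-intro} gives
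\[\dim_CH^0(\Gr_{\leq\mu},\cL^m)=2m+1\qquad\text{for }m\geq1.\]
All of these sections vanish at $e$. On the proper family $\Gr_{\leq\mu}\to\Spd\O_C$, the line bundle $\cL$ is therefore ample on the special fibre by \cite{BS}, while no positive power of it is globally generated on the generic fibre.

\end{document}
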